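\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\imag}{\mathrm{i}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Matrix Solitons of Focusing AKNS Hierarchies\\ and Their Complete Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

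\begin{document}
\maketitle

\begin{abstract}
We determine the structure of all solutions of the focusing $m_1\times m_2$ matrix AKNS hierarchy, negative flows included, that arise from the Sylvester equation formula of Dimakis and M\"uller-Hoissen. Each of them is regular and has reduced matrix data that are unique up to similarity. Along any flow it splits, uniformly in space, into explicitly given solitons and bound states. No assumption is made on Jordan structure, velocities or polarizations. The trajectories have the form $x=vt+c_1\log t+c_2\log\log t$, and the double logarithm does occur, already for a scalar fifth order mKdV equation. For a single non-resonant eigenvalue, in particular for any single eigenvalue of the matrix NLS and mKdV equations, we give necessary and sufficient algebraic conditions for a logarithmic train of matrix solitons to be the asymptotic state of such a solution.
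\end{abstract}

\section{Introduction}

Using bidifferential calculus, Dimakis and M\"uller-Hoissen \cite{DMH} obtained an infinite family of solutions of matrix AKNS hierarchies from matrix data subject to Sylvester equations. Their construction has since been extended to arbitrary seed solutions \cite{MHY}. It does not tell us which data give regular solutions, which data give the same solution (a point raised at the end of \cite{DMH}), or what the solutions consist of. For the NLS equation, partial answers are given in \cite{DMHnls}. In this work we answer the three questions for the focusing Hermitian reduction, for all matrix sizes, all data and all flows.

Section~\ref{sec:basic} recalls the solution formula and expresses it in terms of an orthogonal projection. In Section~\ref{sec:red} we remove all redundancy from the data. The tools used there are familiar from dressing and realization theory, and for data satisfying positivity or spectral conditions such results are essentially known \cite{GKS,FKKS,DvdM}. We need a version without these conditions.

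Section~\ref{sec:asy} contains the main result, the asymptotic resolution of an arbitrary member of the family (Theorem~\ref{thm:main}). Logarithmic separation of solitons was found for a double pole in \cite{ZS}. For poles of any order of the scalar NLS equation, the asymptotics was conjectured by Olmedilla \cite{Olm} and proved by Schiebold \cite{Sch}, and Zhang and Ling \cite{ZL} treated the scalar Hirota equation. These are the closest earlier results. Simple poles with equal velocities are analysed in \cite{LBS}. For vector and matrix equations, the results known to us concern simple poles \cite{Man,Tsu,DMHnls} (also in the presence of radiation \cite{HLS}) or poles of low order (e.g.\ \cite{cH}). Theorem~\ref{thm:main} admits any number of Jordan blocks of any size for each eigenvalue, together with any coincidence of velocities. It also covers resonant higher flows, where the logarithmic law of \cite{Sch,ZL} fails. Instead of expanding determinants, we use the $\mathfrak{sl}_2$ weights attached to a nilpotent matrix. This idea is borrowed from the theory of degenerating Hodge structures \cite{Schmid,CKS}.

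In Section~\ref{sec:trains} we solve a converse problem and characterize the soliton trains that a multiple eigenvalue can produce (Theorem~\ref{thm:trains}). To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:trains} are new even for the vector NLS equation. Section~\ref{sec:concl} comments on the scope of the results.

\section{Basic structures}\label{sec:basic}

We write $\ast$ for complex and $\dagger$ for Hermitian conjugation. A bar is merely part of a name. Let
\begin{gather*}
 \xi(\lambda)=\sum_{k\neq0}\tau_k\lambda^k,\qquad \tau_1=x,
\end{gather*}
be a finite sum with $\tau_k$ real for odd $k$ and imaginary for even $k$, so that $\xi(-\lambda^\ast)^\ast=-\xi(\lambda)$. The following is the solution formula of \cite[Section~5]{DMH}, with the focusing Hermitian reduction of \cite[Section~3.4.2]{DMH} imposed on the data. Let $S$, $V$, $\bar V$ be constant matrices of size $n\times n$, $n\times m_1$, $n\times m_2$, with $S$ invertible if $\xi$ contains negative powers. Let $K$, $\bar K$ be Hermitian and
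\begin{gather}
 SK+KS^\dagger=VV^\dagger,\qquad S^\dagger\bar K+\bar KS=\bar V\bar V^\dagger. \label{Syl}
\end{gather}
Then, wherever the inverse exists,
\begin{gather}
 q=V^\dagger\Xi^\dagger\big(I+\bar K\Xi K\Xi^\dagger\big)^{-1}\bar V,\qquad \Xi=e^{-\xi(S)}, \label{DMHq}
\end{gather}
solves the hierarchy with times $\tau_k$. For $\tau_2=\imag t$ this includes the matrix NLS equation $\imag q_t+q_{xx}+2qq^\dagger q=0$. The $\tau_3$-flow is the matrix mKdV equation, and the $\tau_{-1}$-flow (which involves auxiliary potentials) underlies the sine-Gordon and short pulse equations.

\begin{definition}
A \emph{system} consists of matrices $S$, $\alpha$, $\beta$ of size $n\times n$, $m_1\times n$, $m_2\times n$ and Hermitian matrices $A$, $B$ with
\begin{gather}
 S^\dagger A+AS=\alpha^\dagger\alpha,\qquad S^\dagger B+BS=\beta^\dagger\beta. \label{Lyap}
\end{gather}
With it we associate
\begin{gather}
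 q=\alpha\,\Gamma^{-1}(\beta\Xi)^\dagger,\qquad \Gamma=A+\Xi^\dagger B\Xi. \label{q}
\end{gather}
If all eigenvalues of $S$ have positive real part, then (\ref{Lyap}) has unique solutions $A,B\geq0$. If moreover $A,B>0$, we call $(S,\alpha,\beta)$ a \emph{reduced triple}. We allow $n=0$, in which case $q=0$.
\end{definition}

If $A$ is invertible, (\ref{Lyap}) and (\ref{q}) are the same as (\ref{Syl}) and (\ref{DMHq}), via
\begin{gather}
 K=A^{-1},\qquad V=A^{-1}\alpha^\dagger,\qquad \bar K=B,\qquad \bar V=\beta^\dagger. \label{dict}
\end{gather}

Given a reduced triple, we equip $\bbC^n\oplus\bbC^n$ with the inner product defined by $A\oplus B$. For a subspace $\cR$, let $\Pi$ be the orthogonal projection onto it and $\Pi_{12}$ the upper right block of $\Pi$. We set $q[\cR]=\alpha\,\Pi_{12}B^{-1}\beta^\dagger$. If $\cR$ is the range of an injective map $Y$ with components $Y_1$, $Y_2$, then
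\begin{gather}
 q[\cR]=\alpha Y_1\big(Y_1^\dagger AY_1+Y_2^\dagger BY_2\big)^{-1}(\beta Y_2)^\dagger. \label{qR}
\end{gather}
In particular, (\ref{q}) reads $q=q[\gr\Xi]$. In the following, $C$ and $\varepsilon$ are positive constants that depend only on the data and the flow, and may change from line to line.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[(i)] $q[\cR]$ is additive over orthogonal sums. It vanishes if $\cR=\cR_1\oplus\cR_2$ with subspaces $\cR_1$, $\cR_2$ of the first and the second copy of $\bbC^n$.
\item[(ii)] If $\|Yu\|,\|Y'u\|\geq\gamma\|u\|$ for all $u$, with $\gamma>0$, then $\|q[\ran Y]-q[\ran Y']\|\leq C\gamma^{-1}\|Y-Y'\|$. In particular, $\|q[\gr T]\|\leq C\min(\|T\|,\|T^{-1}\|)$ for invertible $T$.
\item[(iii)] Let $Z=0\oplus S$. Each $x$-derivative of $q[e^{-xZ}\cR]$ is bounded, uniformly in $x$ and $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is clear. For the projections onto $\ran Y$ and $\ran Y'$ we have $(I-\Pi')Y=(I-\Pi')(Y-Y')$, hence $\|(I-\Pi')\Pi\|\leq\gamma^{-1}\|Y-Y'\|$, and likewise with the roles exchanged. Now (ii) follows from $\Pi-\Pi'=(I-\Pi')\Pi-\Pi'(I-\Pi)$. In (iii) we have $\Pi_x=-(I-\Pi)Z\Pi-\Pi Z^\sharp(I-\Pi)$, where $Z^\sharp$ is the adjoint of $Z$. So each derivative of $\Pi$ is a fixed polynomial in $\Pi$, $Z$, $Z^\sharp$.
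\end{proof}

\section{Reduction of the matrix data}\label{sec:red}

For any system, $\Upsilon=\binom{\alpha}{\beta\Xi}$ satisfies $S^\dagger\Gamma+\Gamma S=\Upsilon^\dagger\Upsilon$. In terms of $R=(\lambda-S)^{-1}$ and $R'=(\lambda+S^\dagger)^{-1}$, this equation and (\ref{Lyap}) take the form
\begin{gather}
 R'\Upsilon^\dagger\Upsilon R=\Gamma R-R'\Gamma,\qquad R'\alpha^\dagger\alpha R=AR-R'A,\qquad R'\beta^\dagger\beta R=BR-R'B. \label{res}
\end{gather}
Where $\Gamma$ is invertible, we introduce the Darboux matrix in transfer function form (cf.\ \cite{GKS}),
\begin{gather}
 \Theta(\lambda)=I+\Upsilon R\,\Gamma^{-1}\Upsilon^\dagger. \label{Theta}
\end{gather}
By (\ref{res}), $\Theta(\lambda)^{-1}=I-\Upsilon\Gamma^{-1}R'\Upsilon^\dagger=\Theta(-\lambda^\ast)^\dagger$. Thus $\Theta$ is unitary on $\imag\bbR$ and has no poles there. The upper right block of its $\lambda^{-1}$-coefficient at infinity is $q$. A subscript $0$ will indicate that all times are set to zero.

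\begin{lemma}\label{lem:Phi}
Let $\Gamma$ and $\Gamma_0$ be invertible, $\chi=e^{-\xi(\lambda)}$ and $\cE=\diag(I_{m_1},\chi I_{m_2})$. Then $\Phi=\Theta^{-1}\cE\,\Theta_0$ and $\Phi^{-1}$ are holomorphic in $\lambda$ wherever $\xi$ is.
\end{lemma}

\begin{proof}
Since $\Xi=e^{-\xi(S)}$ and $\Xi^\dagger=e^{\xi(-S^\dagger)}$, the functions $(\Xi-\chi)R$ and $(\chi\Xi^\dagger-I)R'$ are holomorphic. Hence so are $\cE\Upsilon_0R-\Upsilon R$ and $R'\Upsilon^\dagger\cE-R'\Upsilon_0^\dagger$. Up to holomorphic terms, $\Phi$ therefore equals
\begin{gather*}
 \Upsilon\Gamma^{-1}\big[\Gamma R-R'\Gamma_0-R'(\alpha^\dagger\alpha+\chi\Xi^\dagger\beta^\dagger\beta)R\big]\Gamma_0^{-1}\Upsilon_0^\dagger.
\end{gather*}
By (\ref{res}), the square bracket is $\Xi^\dagger B(\Xi-\chi)R+(\chi\Xi^\dagger-I)R'B$, which is holomorphic. Finally, $\Phi(\lambda)^{-1}=\Phi(-\lambda^\ast)^\dagger$.
\end{proof}

We will use two standard facts of realization theory (see e.g.\ \cite{Glo}, in particular Theorem~5.1 therein). Two minimal realizations of a rational matrix function are similar. Furthermore, a rational matrix function that equals $I$ at infinity, is unitary on $\imag\bbR$, and has all poles in $\re\lambda>0$, has the form (\ref{Theta}), where $\Gamma>0$, $S^\dagger\Gamma+\Gamma S=\Upsilon^\dagger\Upsilon$, and the spectrum of $S$ lies in $\re\lambda>0$.

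\begin{theorem}\label{thm:red}
Let any data satisfying \eqref{Syl} be given, such that \eqref{DMHq} is defined for some values of the times. Then there is a reduced triple whose solution \eqref{q} coincides with \eqref{DMHq} wherever the latter is defined. In particular, $q$ extends to a smooth bounded solution for all times. Two reduced triples that give the same function of $x$, at fixed values of the other times, are related by $(S,\alpha,\beta)\mapsto(T^{-1}ST,\alpha T,\beta T)$.
\end{theorem}

\begin{proof}
If $Ku=0$, then (\ref{Syl}) implies $V^\dagger u=0$ and then $KS^\dagger u=0$. Hence $\ran K$ is $S$-invariant and contains $\ran V$. With the isometric inclusion $\iota$ of this space, we write $K=\iota K_1\iota^\dagger$, $V=\iota V_1$, $S\iota=\iota S_1$. The data $(S_1,V_1,\iota^\dagger\bar V,K_1,\iota^\dagger\bar K\iota)$ satisfy (\ref{Syl}), and they give the same $q$ because $\iota^\dagger(I+Y\iota^\dagger)^{-1}=(I+\iota^\dagger Y)^{-1}\iota^\dagger$. Since $K_1$ is invertible, (\ref{dict}) shows that $q$ comes from a system. A shift of the times can be absorbed in $\beta$ and $B$, so we may assume that $\Gamma_0$ is invertible.

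Choose $h(\lambda)=\prod_j(\lambda+s_j^\ast)/(\lambda-s_j)$, with $\re s_j>0$, such that $h\Theta_0$ has no poles in $\re\lambda<0$. Then $h\Theta_0=\tilde\Theta_0$ for a system with the spectrum of $\tilde S$ in $\re\lambda>0$, $\tilde A,\tilde B\geq0$ and $\tilde A+\tilde B>0$. As above, $\ker\tilde B$ is $\tilde S$-invariant and annihilated by $\tilde\beta$, so $\tilde\Gamma>0$ at all times. By Lemma~\ref{lem:Phi}, the rational function $h\tilde\Theta^{-1}\Theta=\tilde\Phi\Phi^{-1}$ has no poles in $\lambda\neq0$. It has none at $0$, being unitary on $\imag\bbR$, and it equals $I$ at infinity. Hence $\tilde\Theta=h\Theta$ and thus $\tilde q=q$.

We drop the tildes. If $\ker B\neq0$, then $A$ is positive definite on this space, and we split $\bbC^n$ into $\ker B$ and its $A$-orthogonal complement. Then $S$ is block upper triangular, $A$, $B$ and $\Gamma$ are block-diagonal, and the first block of $\beta\Xi$ vanishes. The blocks belonging to the complement thus form a smaller system, with the same properties and the same $q$. The case $\ker A\neq0$ is analogous, since exchanging $(\alpha,A)$ with $(\beta,B)$ and reversing all times turns $q$ into $q^\dagger$. After finitely many steps we reach a reduced triple.

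For uniqueness we may take $\xi=x\lambda$. Then $\Phi_x\Phi^{-1}$ is entire and rational in $\lambda$, and expansion at infinity yields
\begin{gather*}
 \Phi_x=\begin{pmatrix}0&q\\-q^\dagger&-\lambda\end{pmatrix}\Phi,\qquad \Phi|_{x=0}=I.
\end{gather*}
Two reduced triples with the same $q$ therefore have the same $\Phi$, so that $\tilde\Theta\Theta^{-1}=\cE\,\tilde\Theta_0\Theta_0^{-1}\cE^{-1}$. For $\lambda\in\imag\bbR$, the diagonal blocks of the right hand side, and the norms of its off-diagonal blocks, do not depend on $x$. The left hand side tends to a matrix $\diag(\star,I)$ as $x\to\infty$, where $\Xi\to0$, and to a matrix $\diag(I,\star)$ as $x\to-\infty$, where $\Xi^{-1}\to0$. It follows that $\tilde\Theta_0=\Theta_0$. The realization (\ref{Theta}) of $\Theta_0$ is minimal, since its observability and controllability Gramians are $\Gamma_0$ and $\Gamma_0^{-1}$. The same holds for $\tilde\Theta_0$, so the two are similar.
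\end{proof}

\section{Asymptotics of the solutions}\label{sec:asy}

By Theorem~\ref{thm:red} it suffices to consider a reduced triple. We select a flow by setting
\begin{gather*}
 \xi(\lambda)=x\lambda+t\,\omega(\lambda),
\end{gather*}
where $\omega$ is a Laurent polynomial without constant term, not proportional to $\lambda$, with $\omega(-\lambda^\ast)^\ast=-\omega(\lambda)$. Fixed values of further times can be absorbed in $\beta$. We let $t\to+\infty$. The opposite limit is obtained via $\omega\mapsto-\omega$.

\subsection{Weights and trajectories}

Let $u_0,\ldots,u_\ell$ be a chain of a nilpotent map $M$, i.e.\ $Mu_i=u_{i+1}$ with $u_{\ell+1}=0$. On its span we define
\begin{gather}
 Hu_i=(\ell-2i)u_i,\qquad \hat Mu_i=i(\ell+1-i)u_{i-1},\qquad Wu_i=(-1)^{\ell-i}\frac{i!}{(\ell-i)!}\,u_{\ell-i}. \label{sl2}
\end{gather}
Then $\hat M$, $H$, $M$ form an $\mathfrak{sl}_2$-triple, with $[\hat M,M]=H$, and
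\begin{gather}
 W^{-1}HW=-H,\qquad W^{-1}MW=-\hat M,\qquad e^{-\tau M}=e^{-\hat M/\tau}\,W\tau^H\,e^{-\hat M/\tau}\quad(\tau\neq0). \label{Bruhat}
\end{gather}
For $\ell=1$ these are identities between $2\times2$ matrices. The general case is the $\ell$-th symmetric power, in the basis $z_0^{\ell-i}z_1^i/(\ell-i)!$.

We split $\bbC^n$ into Jordan blocks of $S$. Consider one of them, with size $\nu$, eigenvalue $s=a+\imag b$ and cyclic vector $e_0$. Let
\begin{gather}
 v=-\frac{\re\omega(s)}{a},\qquad f(z)=\omega(s+z)-\omega(s)+vz=c\,z^\kappa+O\big(z^{\kappa+1}\big),\qquad c\neq0. \label{f}
\end{gather}
We call $s$ \emph{resonant} if $\kappa>1$. With $N=S-s$ and $M=f(N)$, on this block we have
\begin{gather}
 \Xi=e^{-ay-\imag\varphi}\,e^{-tM}e^{-yN},\qquad y=x-vt,\qquad \varphi=bx+t\im\omega(s). \label{Xiblock}
\end{gather}
We use the basis $e_0,\ldots,e_{\nu-1}$ given by $e_{\kappa i+\rho}=M^iN^\rho e_0$, $0\leq\rho<\kappa$. It consists of chains of $M$, so that (\ref{sl2}) defines $H$, $\hat M$ and $W$. The eigenvalue $w$ of $H$ on a basis vector is its \emph{weight}.

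Write $\nu=\kappa\mu+r$ with $0\leq r<\kappa$. Then $e_{\kappa i+\rho}$ has weight $\mu-2i$ if $\rho<r$, and $\mu-1-2i$ otherwise. The basis thus falls into consecutive \emph{groups} of lengths $r,\kappa-r,r,\ldots,r$ (some of them empty if $r=0$) and weights $\mu,\mu-1,\ldots,-\mu$. We have $N=N_0+N_-$, where $N_0$ shifts $e_j$ to $e_{j+1}$ within each group and annihilates its last member, and $N_-$ strictly lowers the weight.

A group with $w\neq0$ is a chain of $N_0$. Let $H'$, $W'$ be the maps that (\ref{sl2}) assigns to this chain. On the group with $w=0$ we set $H'=0$ and $W'=I$. For a basis vector $e$ with $He=we$ and $H'e=w'e$, we define its \emph{trajectory} $X$ and a constant map $\cW$ by
\begin{gather}
 X(t)=vt+\frac{w}{a}\log t+\frac{w'}{a}\log\log t,\qquad \cW e=\Big(\frac wa\Big)^{w'}WW'e, \label{traj}
\end{gather}
where $0^0=1$. If $w\neq0$, then $\cW e_j$ is a non-zero multiple of $e_{\nu-1-j}$. On the group with $w=0$ we have $\cW=\pm I$. In the non-resonant case all this reduces to $w=\nu-1-2j$, $w'=0$ and $\cW=W$.

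\subsection{Induced matrix data}

Now we take all blocks together. The distinct trajectories are ordered by their values at large $t$. Let $E_X$, $E_{<X}$ and $E_{>X}$ be spanned by the basis vectors whose trajectory is equal to, smaller than, and larger than $X$, respectively. On $E_X$ we define $S_X=s$ for vectors with $w\neq0$, and $S_X=s+N_0$ for groups with $w=0$.

For $u\in E_X$, let $\pi u$ be the component of $u$ that is $A$-orthogonal to $E_{<X}$, and $\bar\pi u$ the component of $\cW u$ that is $B$-orthogonal to $\cW E_{>X}$. We set
\begin{gather}
 \alpha_X=\alpha\pi,\qquad \beta_X=\beta\bar\pi,\qquad A_X=\pi^\dagger A\pi,\qquad B_X=\bar\pi^\dagger B\bar\pi. \label{induced}
\end{gather}

\begin{lemma}\label{lem:induced}
$(S_X,\alpha_X,\beta_X)$ is a reduced triple, and $A_X$, $B_X$ are the corresponding solutions of \eqref{Lyap}.
\end{lemma}

\begin{proof}
In each block the trajectory of $e_j$ decreases with $j$, and strictly so except within the group with $w=0$. Hence $E_{<X}$ and $\cW E_{>X}$ meet each block in the span of a final segment of the basis, so they are $S$-invariant. For the same reason, $S\pi-\pi S_X$ takes values in $E_{<X}$, and $S\bar\pi-\bar\pi S_X$ in $\cW E_{>X}$. This implies $\pi^\dagger AS\pi=A_XS_X$ and $\bar\pi^\dagger BS\bar\pi=B_XS_X$, so (\ref{Lyap}) is inherited. Since $\pi$ and $\bar\pi$ are injective, $A_X,B_X>0$.
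\end{proof}

Let $\varphi_X(t)$ be the diagonal matrix on $E_X$ with entries $bX(t)+t\im\omega(s)$. It commutes with $S_X$. We define
\begin{gather}
 q_X=\alpha_X\big(A_X+\Xi_X^\dagger B_X\Xi_X\big)^{-1}(\beta_X\Xi_X)^\dagger,\qquad \Xi_X=e^{-(x-X(t))S_X-\imag\varphi_X(t)}. \label{qX}
\end{gather}
If $X(t)=vt$, then $\Xi_X=e^{-\xi(S_X)}$, because $N_0^\kappa=0$. In this case $q_X$ is an exact solution, a bound state with velocity $v$. For all other trajectories $S_X$ is diagonal, and $q_X$ is a bound state of simple solitons with slowly drifting position and phases.

If $S_X=sI$, then $\alpha_X^\dagger\alpha_X=2aA_X$ and $\beta_X^\dagger\beta_X=2aB_X$. In a basis with $A_X=I$ and $B_X=\diag(\sigma_j^2)$, $\sigma_j>0$, the columns of $\alpha_X$ and $\beta_X$ are $\sqrt{2a}\,\eta_j$ and $\sqrt{2a}\,\sigma_j\bar\eta_j$, with orthonormal \emph{polarizations} $\eta_j\in\bbC^{m_1}$ and $\bar\eta_j\in\bbC^{m_2}$. Then
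\begin{gather}
 q_X=a\,e^{\imag\varphi}\sum_j\sech\big(a(x-X(t))-\log\sigma_j\big)\,\eta_j\bar\eta_j^\dagger. \label{sech}
\end{gather}
This is a matrix soliton of rank $\dim E_X$. It determines, and is determined by, the matrix
\begin{gather}
 Q_X=\frac1{2a}\,\alpha_XA_X^{-1}\beta_X^\dagger=\sum_j\sigma_j\,\eta_j\bar\eta_j^\dagger. \label{QX}
\end{gather}

\subsection{Resolution into solitons and bound states}

\begin{theorem}\label{thm:main}
Let $q$ be the solution determined by any reduced triple, and let $\omega$ be any flow as above. Let $d(x,t)=\min_X|x-X(t)|$. Set $\delta(t)=1/t$ if no trajectory contains a double logarithm, and $\delta(t)=1/\log t$ otherwise. Then there are $\varepsilon>0$ and constants $C_k$ such that
\begin{gather}
 \Big\|\partial_x^k\Big(q-\sum_Xq_X\Big)\Big\|\leq C_k\,\delta(t)^\varepsilon\,e^{-\varepsilon d(x,t)},\qquad k=0,1,2,\ldots, \label{main}
\end{gather}
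for all $x\in\bbR$ and all sufficiently large $t$. In particular, the difference tends to zero in every Sobolev space $W^{k,p}(\bbR)$, $1\leq p\leq\infty$.
\end{theorem}

The proof rests on two lemmas. We write $T\simeq T'$ if $T=g_2T'g_1$ with $g_1,g_2=I+O(\delta^{1/3})$, uniformly in the range of $x$ under consideration.

\begin{lemma}\label{lem:factor}
On each block, $e^{-tM}e^{-yN}\simeq Wt^He^{-yN_0}$ for $|y|\leq L\log t$, with any fixed $L$.
\end{lemma}

\begin{proof}
Let $O_\ast$ stand for $O(t^{-1/2}(\log t)^k)$ with some $k$, and let $D=t^{H/2}$. Then $DMD^{-1}=M/t$ and $DND^{-1}=N_0+O(t^{-1/2})$. Exponentials of nilpotent matrices are polynomials, so (\ref{Bruhat}) gives
\begin{gather*}
 De^{-tM}e^{-yN}D^{-1}=e^{-M}(I+O_\ast)e^{-yN_0}=e^{-\hat M}W(I+O_\ast)e^{-\hat M}e^{-yN_0}.
\end{gather*}
By block Gauss decomposition, the factor $I+O_\ast$ in the last expression is a product $h_-h_0h_+$ of three such factors, where $h_--I$ lowers, $h_0$ preserves, and $h_+-I$ raises the weight. The right hand side is then $p_2We^{-yN_0}p_0p_1$, with
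\begin{gather*}
 p_2=e^{-\hat M}Wh_-W^{-1},\qquad p_0=e^{yN_0}h_0e^{-yN_0},\qquad p_1=e^{yN_0}h_+e^{-\hat M}e^{-yN_0}.
\end{gather*}
Here $p_0=I+O_\ast$ commutes with $D$. The maps $p_1-I$ and $p_2-I$ strictly raise the weight and are bounded by a power of $\log t$, so that $D^{-1}p_iD=I+O_\ast$ for $i=1,2$. Since $D^{-1}WD=Wt^H$ and $O_\ast=O(\delta^{1/3})$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:split}
Let $t$ be large and $x\in\bbR$. Select either no trajectory, or one trajectory $X$ with $|x-X(t)|\leq\log(1/\delta)$. Let $E_-$ and $E_+$ be spanned by the basis vectors whose trajectory is not selected and has a value $\leq x$ and $>x$, respectively. Let $d'$ be the distance of $x$ from these values. Then $\Xi\simeq T$, where
\begin{gather*}
 TE_\pm=\cW E_\pm,\qquad \big\|T|_{E_-}\big\|+\big\|(T|_{E_+})^{-1}\big\|\leq Ce^{-\varepsilon d'},
\end{gather*}
and $T=\cW\Xi_X$ on $E_X$ if $X$ is selected.
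\end{lemma}

\begin{proof}
We treat each block separately, with $L=1+4\nu/a$.

Let $|y|>L\log t$. Then no trajectory of the block is selected. All of them lie to the left of $x$ if $y>0$ and to the right if $y<0$, at a distance of at most $2|y|$. The matrix $e^{-tM}e^{-yN}$ and its inverse are $O(t^\nu|y|^\nu)=O(e^{a|y|/2})$. By (\ref{Xiblock}), $\Xi$ (for $y>0$) or $\Xi^{-1}$ (for $y<0$) is $O(e^{-a|y|/2})$, and we take $T=\Xi$ on the block.

Let $|y|\leq L\log t$. By Lemma~\ref{lem:factor}, $\Xi\simeq\bigoplus_wT_w$, where
\begin{gather*}
 T_w=e^{-ay'-\imag\varphi}\,We^{-yN_0},\qquad y'=y-\frac wa\log t,
\end{gather*}
maps the span of the group of weight $w$ onto that of the group of weight $-w$. There are three cases.

(a) If $w=0$, or if the group has length one, then $T_w=\cW\Xi_{X'}$, where $X'$ is the trajectory of the group. In the remaining cases some $w'$ is non-zero, so that $\delta=1/\log t$.

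(b) If $|y'|>L\log\log t$, then no trajectory of the group is selected. All of them lie on the side of $x$ determined by the sign of $y'$, at a distance of at most $2|y'|$. Since $e^{\pm yN_0}=O((\log t)^\nu)=O(e^{a|y'|/2})$, we can take $T=T_w$ on the group.

(c) If $|y'|\leq L\log\log t$, then $y=\frac wa\log t\,(1+O(\delta^{1/3}))$. Applying (\ref{Bruhat}) to $N_0$, with $\tau=y$, we find $e^{-yN_0}\simeq W'(\frac wa\log t)^{H'}$. Hence $T_w\simeq T$, where
\begin{gather*}
 Te=e^{-ay'-\imag\varphi}(\log t)^{w'}\,\cW e=\cW\Xi_{X'}e
\end{gather*}
for each basis vector $e$ of the group, $X'$ being its trajectory.

In cases (a) and (c) the required bounds hold, since $\Xi_{X'}$ (for $x\geq X'$) and $\Xi_{X'}^{-1}$ (for $x\leq X'$) are $O(e^{-\varepsilon|x-X'|})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first use Lemma~\ref{lem:split} without selecting a trajectory, and write $\Xi=g_2Tg_1$. The graph of $\Xi$ is the range of
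\begin{gather*}
 (u_-,u_+)\mapsto\big(g_1^{-1}(u_-+T^{-1}u_+),\;g_2(Tu_-+u_+)\big),\qquad u_-\in E_-,\quad u_+\in\cW E_+.
\end{gather*}
Omitting the two terms containing $T$ changes this map by $O(e^{-\varepsilon d})$ and produces the subspace $g_1^{-1}E_-\oplus g_2\cW E_+$. Both maps are uniformly bounded below, since $E_-\oplus E_+$ ranges over finitely many decompositions of $\bbC^n$. Lemma~\ref{lem:proj}, applied to the given triple and to those of Lemma~\ref{lem:induced}, now yields
\begin{gather}
 \|q\|\leq Ce^{-\varepsilon d},\qquad \|q_X\|\leq Ce^{-\varepsilon|x-X(t)|}. \label{tails}
\end{gather}

There is a $\theta\in(0,1]$ such that, for large $t$, distinct trajectories are at least $3\theta\log(1/\delta)$ apart. Let $|x-X(t)|\leq\theta\log(1/\delta)$ and select $X$, so that $E_-=E_{<X}$ and $E_+=E_{>X}$. Since $\gr\Xi=(g_1^{-1}\oplus g_2)\gr T$, Lemma~\ref{lem:proj}(ii), applied to an isometric parametrization of $\gr T$, shows that $q=q[\gr T]+O(\delta^{1/3})$. Furthermore, $\gr T$ is the range of
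\begin{gather*}
 (u_-,u,u_+)\mapsto\big(u_-+u+T^{-1}u_+,\;Tu_-+\cW\Xi_Xu+u_+\big),\qquad u\in E_X.
\end{gather*}
We omit $T^{-1}u_+$ and $Tu_-$. This changes the map by $O(\delta^{\varepsilon\theta})$, and again both maps are uniformly bounded below. The new range is the orthogonal sum of
\begin{gather*}
 E_{<X}\oplus\cW E_{>X}\qquad\mbox{and}\qquad\{(\pi u,\bar\pi\,\Xi_Xu):u\in E_X\}.
\end{gather*}
By Lemma~\ref{lem:proj}(i) and (\ref{qR}), the value of $q[\,\cdot\,]$ on it is $q_X$. Hence $q-q_X=O(\delta^\varepsilon)$ in this interval around $X(t)$.

By (\ref{tails}), all other $q_{X'}$ are $O(\delta^\varepsilon)$ there, and outside all these intervals every term is $O(\delta^\varepsilon)$. The remainder $\Delta=q-\sum_Xq_X$ is therefore bounded both by $C\delta^\varepsilon$ and by $Ce^{-\varepsilon d}$. The geometric mean of these bounds is (\ref{main}) for $k=0$. By Lemma~\ref{lem:proj}(iii), all $x$-derivatives of $\Delta$ are bounded uniformly in $x$ and $t$. The interpolation inequality
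\begin{gather*}
 \|\partial_x^k\Delta\|_\infty\leq C_k\big(\|\Delta\|_\infty^{1/2}\|\partial_x^{2k}\Delta\|_\infty^{1/2}+\|\Delta\|_\infty\big)
\end{gather*}
on intervals of length one then gives (\ref{main}) for all $k$, with $\varepsilon$ halved.
\end{proof}

\begin{remark}\label{rem:nonres}
For $\omega=\imag\lambda^2$ (NLS), $\omega=\lambda^3$ (mKdV) and $\omega=\lambda^{-1}$, the number $\omega'(s)+v$ equals $2\imag a$, $2a(a+3\imag b)$ and $-2a/(s|s|^2)$, respectively. So these flows have no resonant eigenvalues, and a block of size $\nu$ contributes the trajectories $vt+(w/a)\log t$ with $w=\nu-1,\nu-3,\ldots,1-\nu$. For the scalar NLS equation these are the curves found in \cite{Olm,Sch}.
\end{remark}

\begin{example}\label{ex:loglog}
For real scalar $q$, the flow $\omega=\lambda^5-2\lambda^3$ is
\begin{gather*}
 q_t=\big(q_{xxxx}+10q^2q_{xx}+10qq_x^2+6q^5-2q_{xx}-4q^3\big)_x.
\end{gather*}
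Let $S$ be a single block with $s=1$ and $\nu=4$, and let $\beta=\alpha$ be real, with $\alpha e_3\neq0$. This triple is reduced. We have $v=1$ and $f(z)=4z^2+O(z^3)$, so $\kappa=2$. For $e_0,\ldots,e_3$ we find $(w,w')=(1,1),(1,-1),(-1,1),(-1,-1)$, and $\cW$ maps these vectors to $e_3,-e_2,e_1,-e_0$.

Let $\hat e_j$ be the component of $e_j$ that is $A$-orthogonal to the subsequent basis vectors, and $\gamma_j=\alpha\hat e_j$. We have $Ne_j=c_je_{j+1}+\cdots$ with $(c_0,c_1,c_2)=(1,\frac14,1)$, and (\ref{Lyap}) implies $\gamma_{j+1}\gamma_j=c_j\gamma_{j+1}^2/2$. Hence $\gamma_j/\gamma_0=1,2,16,32$, and $Q_X=32,-8,\frac18,-\frac1{32}$. With $y=x-t$, Theorem~\ref{thm:main} gives
\begin{align*}
 q={}&\sech\big(y-\log(32\,t\log t)\big)-\sech\Big(y-\log\frac{8t}{\log t}\Big)\\
 &+\sech\Big(y+\log\frac{8t}{\log t}\Big)-\sech\big(y+\log(32\,t\log t)\big)+O\big((\log t)^{-\varepsilon}\big).
\end{align*}
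The solitons leave in two pairs, and the distance within each pair grows like $2\log(2\log t)$.
\end{example}

\section{Soliton trains}\label{sec:trains}

Let $S$ have a single eigenvalue $s=a+\imag b$, with any number of Jordan blocks, and let $c=\omega'(s)+v\neq0$. By Remark~\ref{rem:nonres}, the latter is no restriction for NLS and mKdV. The solution then splits into a \emph{train} of solitons (\ref{sech}) on the trajectories $vt+(w/a)\log t$, $w\in\bbZ$. We denote the corresponding matrices (\ref{QX}) by $Q_w$, and set $Q_w=0$ if the weight $w$ does not occur. By Theorem~\ref{thm:main}, they depend only on $q$. A superscript $+$ denotes the Moore--Penrose inverse.

\begin{theorem}\label{thm:trains}
A sequence $(Q_w)_{w\in\bbZ}$ of $m_1\times m_2$ matrices, of which only finitely many are non-zero, is the train of a reduced triple with the single non-resonant eigenvalue $s$ if and only if, for all $w$,
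\begin{gather}
 Q_w^\dagger Q_{w-1}=0,\qquad Q_wQ_{w-1}^\dagger=0, \label{orth}\\
 Q_w\big(Q_{w+2}^+-Q_w^+Q_{w-2}Q_w^+\big)Q_w=\frac{w}{(2ac^\ast)^2}\,Q_w. \label{Toda}
\end{gather}
The number of Jordan blocks of size $\nu$ is then $\rank Q_{\nu-1}-\rank Q_{\nu+1}$.
\end{theorem}

\begin{proof}
We first reformulate (\ref{Toda}). Let $G_w=Q_w^\dagger$, and let $P_w=G_w^+G_w$ be the orthogonal projection onto $\ran Q_w$. On the external direct sum $\bigoplus_w\ran Q_w$ we define maps of degree $0$, $-2$ and $2$ by
\begin{gather}
 H=w,\qquad M=2ac\,P_{w-2},\qquad \hat M=-2ac\,G_{w+2}^+G_w\qquad\mbox{on }\ran Q_w. \label{triple}
\end{gather}
The equation $[\hat M,M]=H$ reads $(2ac)^2(P_wG_{w+2}^+G_w-G_w^+G_{w-2}P_w)=wP_w$. We multiply from the left by $G_w$, which is injective on $\ran P_w$, and take the Hermitian conjugate. The result is (\ref{Toda}). So (\ref{Toda}) holds if and only if (\ref{triple}) is an $\mathfrak{sl}_2$-triple.

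\emph{Necessity.} Let $E_w\subset\bbC^n$ be the space of weight $w$. For $u\in E_w$, let $\pi_wu$ be the component of $u$ that is $A$-orthogonal to all lower weights, and let $F_w=(2a)^{-1/2}\alpha\pi_w$. We define $\bar F_w$ in the same way, using $B$ and $\beta$. By (\ref{Lyap}), $F_w^\dagger F_w=\pi_w^\dagger A\pi_w$, so $F_w$ is injective, and so is $\bar F_w$. From (\ref{induced}) and (\ref{QX}) we obtain
\begin{gather}
 G_w=\bar F_{-w}WF_w^+,\qquad G_w^+=F_wW^{-1}\bar F_{-w}^+. \label{GF}
\end{gather}
For $k<w$, (\ref{Lyap}) yields $2aF_k^\dagger F_w=\pi_k^\dagger AN\pi_w$. Since $N=M/c+O(M^2)$, we have $N\pi_wu=Mu/c$ modulo vectors of weight at most $w-3$. Taking $k=w-1$ and $k=w-2$, we find
\begin{gather}
 F_{w-1}^\dagger F_w=0,\qquad 2ac\,F_{w-2}^+F_w=M|_{E_w}, \label{FF}
\end{gather}
and the same for $\bar F_w$. Together with (\ref{GF}), the first equation implies (\ref{orth}). Now we identify $E_w$ with $\ran Q_w$ by means of $F_w$. By (\ref{FF}), $M$ takes the form (\ref{triple}). So does
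\begin{gather*}
 \hat M|_{E_w}=-W^{-1}MW|_{E_w}=-2ac\,W^{-1}\bar F_{-w-2}^+\bar F_{-w}W=-2ac\,F_{w+2}^+G_{w+2}^+G_wF_w.
\end{gather*}
This proves (\ref{Toda}). The count of Jordan blocks follows from $\rank Q_w=\dim E_w$.

\emph{Sufficiency.} Let $E_w=\ran Q_w$, with inclusion map $F_w$ into $\bbC^{m_1}$. Since (\ref{triple}) is an $\mathfrak{sl}_2$-triple, $\bigoplus_wE_w$ decomposes into chains as in (\ref{sl2}), and this defines $W$. We set $\bar F_w=G_{-w}F_{-w}W^{-1}$ on $E_w$. These maps are injective and satisfy (\ref{GF}). By (\ref{orth}), (\ref{triple}) and $M=-W\hat MW^{-1}$, both families $F_w$ and $\bar F_w$ satisfy (\ref{FF}). Let $S=s+f^{-1}(M)$, where $f^{-1}$ is the local inverse of $f$ at $0$. It remains to find an $\alpha$, with $A>0$, that induces the given $F_w$ as in the first part of the proof. The same construction then gives $\beta$ from $\bar F_w$.

Let $\tilde A=\bigoplus_wF_w^\dagger F_w$ and $\tilde\alpha|_{E_w}=\sqrt{2a}\,F_w$. Let $\tilde N$ have the blocks $2aF_k^+F_w\colon E_w\to E_k$ for $k<w$, and no others. Comparing blocks, we see that $\tilde S=s+\tilde N$ satisfies $\tilde S^\dagger\tilde A+\tilde A\tilde S=\tilde\alpha^\dagger\tilde\alpha$. By (\ref{FF}), $f(\tilde N)-M$ lowers the weight by at least $3$.

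In a finite-dimensional $\mathfrak{sl}_2$-module, the lowering operator maps the space of weight $-k$ onto that of weight $-k-2$, for $k\geq1$. We apply this to the module of endomorphisms. The leading term of $f(\tilde N)-M$ is thus $[M,Y]$, with some $Y$ of negative degree, and conjugation with $e^Y$ removes it. After finitely many steps we obtain a $g$ such that $g-I$ lowers the weight and $g^{-1}f(\tilde N)g=M$. Hence $g^{-1}\tilde Sg=S$. Now $\alpha=\tilde\alpha g$ and $A=g^\dagger\tilde Ag>0$ satisfy (\ref{Lyap}). For them $\pi_w=g^{-1}|_{E_w}$, so that $\alpha\pi_w=\sqrt{2a}\,F_w$, as required.
\end{proof}

\begin{example}
For a single block of size $\nu$ we have $Q_w=\sigma_w\eta_w\bar\eta_w^\dagger$ with $w=\nu-1,\nu-3,\ldots,1-\nu$, and (\ref{orth}) is trivially satisfied. In terms of $h_w=\tr(Q_w^+Q_{w-2})$, (\ref{Toda}) reads $h_{w+2}-h_w=w/(2ac^\ast)^2$, with $h_{\nu+1}=h_{1-\nu}=0$. It is therefore equivalent to
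\begin{gather*}
 \frac{\sigma_{w-2}}{\sigma_w}\,\big(\eta_w^\dagger\eta_{w-2}\big)\big(\bar\eta_{w-2}^\dagger\bar\eta_w\big)=\frac{(w-1)^2-\nu^2}{(4ac^\ast)^2},\qquad w=\nu-1,\nu-3,\ldots,3-\nu.
\end{gather*}
So the directions of the polarizations of the $\nu$ solitons can be prescribed freely, provided that those of neighbours are not orthogonal. The position and phase of one soliton then fix those of all others. For the matrix NLS equation, the distance between the neighbours $w$ and $w-2$ is
\begin{gather*}
 \frac1a\log\frac{64\,a^4t^2\,|\eta_w^\dagger\eta_{w-2}|\,|\bar\eta_w^\dagger\bar\eta_{w-2}|}{\nu^2-(w-1)^2}.
\end{gather*}
In the scalar case with $\nu=2$ this is $\frac2a\log(4a^2t)$, the double pole law of \cite{ZS}.
\end{example}

\begin{remark}
Condition (\ref{orth}) matters when blocks of even and odd size share the eigenvalue, which requires $m_1,m_2\geq2$. Their solitons then alternate, and neighbours must be orthogonally polarized. If the non-zero $Q_w$ are invertible, (\ref{Toda}) says that $g_w=t^wQ_w$ solves the open non-Abelian Toda chain
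\begin{gather*}
 \big(g_w^{-1}g_{w,t}\big)_t=(2ac^\ast)^2\big(g_w^{-1}g_{w-2}-g_{w+2}^{-1}g_w\big),
\end{gather*}
with the terms beyond the ends omitted. Toda chains are known as adiabatic approximations for soliton trains (see \cite{GT} and the references therein). Here the relation is an exact condition on the asymptotic state.
\end{remark}

\section{Conclusions}\label{sec:concl}

For the focusing Hermitian reduction, the solutions constructed in \cite{DMH} are in one-to-one correspondence with similarity classes of reduced triples. Along every flow of the hierarchy, positive or negative, each of them splits into solitons and bound states. The trajectories depend only on the flow and on the Jordan form of $S$. Positions, phases and polarizations follow from the two orthogonalizations in (\ref{induced}). Apart from $t$ and $\log t$, the only scale that can appear is $\log\log t$, and it requires a resonant eigenvalue. For a single non-resonant eigenvalue, (\ref{orth}) and (\ref{Toda}) describe exactly which trains occur.

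Our arguments use the positivity of $A$ and $B$. They do not apply to the unreduced system or to the defocusing and complex conjugation reductions of \cite{DMH}, whose solutions can be singular. We have not tried to optimize the exponent $\varepsilon$ in (\ref{main}), and we have not considered solutions with radiation.

\begin{thebibliography}{99}\small

\bibitem{DMH} Dimakis A., M\"uller-Hoissen F., Bidifferential calculus approach to AKNS hierarchies and their solutions, \emph{SIGMA} \textbf{6} (2010), 055.

\bibitem{MHY} M\"uller-Hoissen F., Ye R., From the first negative flow to a generalization of the ncAKNS hierarchy: vectorial Darboux transformations, arXiv:2612.09603.

\bibitem{DMHnls} Dimakis A., M\"uller-Hoissen F., Solutions of matrix NLS systems and their discretizations: a unified treatment, \emph{Inverse Problems} \textbf{26} (2010), 095007, arXiv:1001.0133.

\bibitem{GKS} Gohberg I., Kaashoek M.A., Sakhnovich A.L., Pseudo-canonical systems with rational Weyl functions: explicit formulas and applications, \emph{J.~Differential Equations} \textbf{146} (1998), 375--398.

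\bibitem{FKKS} Fritzsche B., Kaashoek M.A., Kirstein B., Sakhnovich A.L., Skew-selfadjoint Dirac systems with rational rectangular Weyl functions: explicit solutions of direct and inverse problems and integrable wave equations, \emph{Math. Nachr.} \textbf{289} (2016), 1792--1819.

\bibitem{DvdM} Demontis F., van der Mee C., Explicit solutions of the cubic matrix nonlinear Schr\"odinger equation, \emph{Inverse Problems} \textbf{24} (2008), 025020.

\bibitem{ZS} Zakharov V.E., Shabat A.B., Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Soviet Phys. JETP} \textbf{34} (1972), 62--69.

\bibitem{Olm} Olmedilla E., Multiple pole solutions of the nonlinear Schr\"odinger equation, \emph{Phys.~D} \textbf{25} (1987), 330--346.

\bibitem{Sch} Schiebold C., Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, \emph{Nonlinearity} \textbf{30} (2017), 2930--2981.

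\bibitem{ZL} Zhang X., Ling L., Asymptotic analysis of high-order soliton for the Hirota equation, arXiv:2008.12631.

\bibitem{LBS} Li S., Biondini G., Schiebold C., On the degenerate soliton solutions of the focusing nonlinear Schr\"odinger equation, \emph{J.~Math. Phys.} \textbf{58} (2017), 033507.

\bibitem{Man} Manakov S.V., On the theory of two-dimensional stationary self-focusing of electromagnetic waves, \emph{Soviet Phys. JETP} \textbf{38} (1974), 248--253.

\bibitem{Tsu} Tsuchida T., $N$-soliton collision in the Manakov model, \emph{Progr. Theoret. Phys.} \textbf{111} (2004), 151--182, nlin/0302059.

\bibitem{HLS} Huang Y., Ling L., Su H., Asymptotic stability of multi-solitons for coupled nonlinear Schr\"odinger equations via the $\bar\partial$-method, arXiv:2609.16480.

\bibitem{cH} Asymptotic behaviors and dynamics of degenerate and mixed solitons for the coupled Hirota system with strong coherent coupling effects, arXiv:2410.15915.

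\bibitem{Schmid} Schmid W., Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} \textbf{22} (1973), 211--319.

\bibitem{CKS} Cattani E., Kaplan A., Schmid W., Degeneration of Hodge structures, \emph{Ann. of Math.} \textbf{123} (1986), 457--535.

\bibitem{Glo} Glover K., All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds, \emph{Internat. J. Control} \textbf{39} (1984), 1115--1193.

\bibitem{GT} Gerdjikov V.S., Todorov M.D., On asymptotic dynamical regimes of Manakov $N$-soliton trains in adiabatic approximation, arXiv:2007.10959.

\end{thebibliography}

\end{document}
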